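\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usetikzlibrary{calc}
\usepackage[colorlinks=true, allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nclose}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\integers}{\mathbb{Z}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\link}{link}

\title{A cubical Rips construction via pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{20F65, 20F67}
\keywords{Rips Construction, Cube Complexes, Hyperbolic Groups}

\begin{document}

\begin{abstract}
We give a short proof of Arenas' cubical Rips theorem. The required group is the fundamental group of an explicit compact non-positively curved cube complex, and no small cancellation theory is used. The kernel is $2$-generated and contains the input group $G$, so the lower bound on the cohomological dimension improves from $\cd(G)-1$ to $\cd(G)$.
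\end{abstract}

\maketitle

\section{Introduction}

Rips~\cite{Rips82} showed that every finitely presented group $Q$ is the quotient of a hyperbolic group $\Gamma$ by a finitely generated normal subgroup. His groups come from small cancellation presentations and are $2$-dimensional. Arenas~\cite[Theorem~1.1]{Arenas24} proved that $\Gamma$ can be given large cohomological dimension while remaining cocompactly cubulated, and that the kernel can be taken to be a quotient of any prescribed non-elementary hyperbolic compact special group.

This note gives an elementary proof of Arenas' theorem, in a slightly stronger form:

\begin{theorem}[Theorem~\ref{thm:main}]
Suppose that $X$ is a compact special cube complex whose fundamental group $G$ is non-elementary hyperbolic. Every finitely presented group $Q$ fits into an exact sequence
\[1 \rightarrow N \rightarrow \Gamma \rightarrow Q \rightarrow 1\]
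in which
\begin{enumerate}
\item $\Gamma$ is hyperbolic and is the fundamental group of a compact non-positively curved cube complex, hence is cocompactly cubulated,
\item $N$ is a quotient of $G$, is $2$-generated, and contains a copy of $G$,
\item $\max\{\cd(G),2\}\geq \cd(\Gamma)\geq \cd(G)$, and $\Gamma$ is torsion-free.
\end{enumerate}
\end{theorem}

\begin{remark}
The lower bound in~\cite{Arenas24} is $\cd(G)-1$. Here $\cd(\Gamma)=\cd(G)$ as soon as $\cd(G)\geq 2$.
\end{remark}

The proof in~\cite{Arenas24} pads the Rips relators with ``noise'' drawn from $G$ itself. This calls for a malnormal family of quasiconvex free subgroups of $G$. Hyperbolicity and cubulation then come from Wise's cubical small cancellation theory~\cite{Wise21}, through a wallspace and its dual cube complex, and the dimension bounds come from the Cohen--Lyndon property for Dehn fillings.

Two observations remove all of these ingredients. The first is that the noise need not come from $G$. By a theorem of Antol\'in--Minasyan~\cite{AM15}, of which we include a short proof, $G$ surjects onto the free group of rank two. So \emph{every} $2$-generated kernel is a quotient of $G$. We may therefore write the noise in two new letters and leave $G$ intact inside $\Gamma$. The second observation is that the free group on these letters is carried by the square complex
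\[\langle x_0,\ldots,x_n \mid x_{j-1}x_{j+1}=x_j^2 \ \ (0<j<n)\rangle,\]
in whose link letters with distant indices are far apart. This is an unlimited supply of noise letters, so none has to be used twice. If each relator is attached as a pentagon tiled by squares, then non-positive curvature can be read off from the link, and the cone points of the pentagons exclude flat planes.

The closest antecedent of this method is Wise's $2$-dimensional CAT$(-1)$ Rips construction~\cite{Wise98}. The idea of replacing small cancellation by right-angled pentagons, many letters and a link condition is his. A version with square complexes is due to Haglund--Wise~\cite{HW08}. Absorbing a group into a $2$-generated one goes back to Higman--Neumann--Neumann~\cite{HNN49}, and Bridson~\cite{Bridson98} carried out embedding theorems of that kind within non-positively curved spaces. Kernels that are quotients of a prescribed hyperbolic group appear, without cubulation, in Belegradek--Osin~\cite{BO08}. Our group $\Gamma$ is a quotient of a free product, and general cubulation theorems for small cancellation quotients of free products were proved by Martin--Steenbock~\cite{MS17} and Jankiewicz--Wise~\cite{JW}. We need none of these constructions. Apart from textbook topology and group theory, we quote only the three standard theorems of Section~\ref{sec:back}.

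\subsection{Structure of the paper}
Section~\ref{sec:back} fixes notation. Section~\ref{sec:noise} contains the pentagon construction, Theorem~\ref{thm:noise}, followed by the lemma on free quotients. The exact sequence is built in Section~\ref{sec:main}, and the dimension of $\Gamma$ is bounded in Section~\ref{sec:coho}.

\section{Background}\label{sec:back}

Cube complexes are connected, and faces of a single cube may be identified with each other. A cube complex is \emph{non-positively curved} if the link of each vertex is a flag simplicial complex. A combinatorial map between such complexes is a \emph{local isometry} if it embeds each vertex link as a full subcomplex.

An oriented edge $e$ has an initial end $e^-$ and a terminal end $e^+$, which are vertices of links, and $(e^{-1})^\pm=e^\mp$. Distances in a link are counted in edges. When $Y$ has only one vertex, we write $\link(Y)$ for its link and regard words in the oriented edges of $Y$ as closed paths.

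\begin{definition}
An edge path $e_1\cdots e_\ell$ with $\ell\geq 1$ is \emph{straight} if $e_i^+$ and $e_{i+1}^-$ are distinct and non-adjacent for $1\leq i<\ell$. In particular, a single edge is straight.
\end{definition}

The first theorem combines Gromov's link condition with the Cartan--Hadamard theorem, and the second is the Flat Plane Theorem.

\begin{theorem}[{\cite[II.5.20, II.4.1, II.4.14]{BH99}}]\label{thm:npc}
The universal cover of a compact non-positively curved cube complex is CAT$(0)$, hence contractible. Local isometries between such complexes are $\pi_1$-injective.
\end{theorem}

\begin{theorem}[{\cite[III.H.1.5]{BH99}}]\label{thm:flat}
A compact non-positively curved cube complex has hyperbolic fundamental group if and only if its universal cover contains no isometrically embedded Euclidean plane.
\end{theorem}

\subsection{Right-angled Artin groups}
For a simplicial graph $\Lambda$, the \emph{right-angled Artin group} $A(\Lambda)$ is generated by the vertices of $\Lambda$, subject to the relations that adjacent vertices commute. Each vertex $v$ determines an exponent sum $\phi_v:A(\Lambda)\rightarrow\integers$ and a retraction $\rho_v:A(\Lambda)\rightarrow A(\Lambda-v)$ killing $v$. The presentation exhibits $A(\Lambda)$ as an HNN extension of $A(\Lambda-v)$, whose stable letter $v$ centralises the subgroup generated by the neighbours of $v$.

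As in~\cite{Arenas24}, the term \emph{special} includes two-sidedness of hyperplanes (this is called $A$-special in~\cite{HW08}). We use specialness only through the following result.

\begin{theorem}[{\cite{HW08}}]\label{thm:raag}
The fundamental group of a compact special cube complex embeds in $A(\Lambda)$ for some finite graph $\Lambda$.
\end{theorem}

\section{Pentagonal noise}\label{sec:noise}

Throughout, $F$ denotes the free group on $x_0,x_1$.

\begin{theorem}\label{thm:noise}
Let $Y$ be a compact non-positively curved cube complex with one vertex. Let $y_1,\ldots,y_k$ be words, each of which is either a straight path in $Y$, or has the form $ex_je^{-1}$ with $e$ an oriented edge of $Y$ and $j\in\{0,1\}$. Then there are $w_1,\ldots,w_k\in F$ and a compact cube complex $Z$, obtained from $Y$ by adding cubes of dimension at most $2$, such that:
\begin{enumerate}
\item\label{item:pi} $\pi_1Z=(\pi_1Y\ast F)/\nclose{y_1w_1,\ldots,y_kw_k}$,
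\item\label{item:npc} $Z$ is non-positively curved and $Y\hookrightarrow Z$ is a local isometry,
\item\label{item:hyp} if $\pi_1Y$ is hyperbolic, then so is $\pi_1Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Obtaining the noise:}
Choose $m$ with $2m\geq |y_i|+2$ for all $i$, and put $n=50mk$. Let $P$ be the presentation complex of
\[\langle x_0,\ldots,x_n \mid x_{j-1}x_{j+1}=x_j^2 \ \ (0<j<n)\rangle.\]
The relations successively define $x_2,\ldots,x_n$ in terms of $x_0$ and $x_1$, so $\pi_1P=F$. Each $2$-cell is a square, and the corners of the $j$th square give the edges
\[\{x_{j-1}^-,x_j^-\},\qquad \{x_j^+,x_{j+1}^+\},\qquad \{x_j^+,x_j^-\},\qquad \{x_{j-1}^+,x_{j+1}^-\}\]
of $\link(P)$. No pair is repeated as $j$ varies. Colouring $x_j^-$ by the parity of $j$ and $x_j^+$ by the parity of $j+1$ shows that $\link(P)$ is bipartite. Thus $P$ is non-positively curved, and so is the wedge $W=Y\vee P$, whose link is
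\[L=\link(Y)\sqcup\link(P).\]

Call the $10mk$ edges $x_5,x_{10},\ldots,x_n$ \emph{noise letters}. An edge of $\link(P)$ changes the index by at most $2$, so ends of different noise letters are at distance at least $3$ in $L$.

\smallskip
\textbf{Obtaining the complex:}
Let $D$ be the disc formed by gluing five $m\times m$ square grids cyclically around a common vertex, the \emph{centre}, as in Figure~\ref{fig:pentagon}. It is a pentagon with five right-angled \emph{corners} and five sides of length $2m$. For each $i$ take a copy $D_i$ of $D$, and write $y_i$ along one side, avoiding the first and last edges of that side. Label the remaining boundary edges with noise letters, \emph{using each noise letter at most once in the whole collection $D_1,\ldots,D_k$}. There are enough of them, as $\partial D$ has $10m$ edges. Then $\partial D_i$ reads $y_iw_i$, where $w_i$ is a word in noise letters and so represents an element of $F$. Attach each $D_i$ to $W$ along this word, and call the result $Z$. Van Kampen's theorem gives~\eqref{item:pi}.

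\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \k in {0,...,4}{
 \begin{scope}[rotate=72*\k]
  \coordinate (O) at (0,0);
  \coordinate (A) at (-90:1.618);
  \coordinate (C) at (-54:2);
  \coordinate (B) at (-18:1.618);
  \foreach \t in {0.3333,0.6667}{
   \draw[gray!60] ($(O)!\t!(A)$)--($(B)!\t!(C)$);
   \draw[gray!60] ($(O)!\t!(B)$)--($(A)!\t!(C)$);}
  \draw (O)--(A);
  \draw[thick] (A)--(C)--(B);
 \end{scope}}
\fill (0,0) circle (2pt);
\draw[line width=2.8pt] (-0.784,-1.618)--(0.784,-1.618) node[midway,below]{$y_i$};
\node at (54:1.98) {$w_i$};
\end{tikzpicture}
\caption{The pentagon $D_i$ when $m=3$. Both boundary edges at each corner carry noise letters.}
\label{fig:pentagon}
\end{figure}

\smallskip
\textbf{Obtaining non-positive curvature:}
The link of an interior vertex of $D_i$ is a cycle of length $4$ or $5$. The only other vertex of $Z$ is the vertex of $W$. Its link $L'$ in $Z$ is obtained from $L$ by adding one arc for each boundary vertex of each $D_i$. If that boundary vertex lies between consecutive letters $e,f$ of the cyclic word $y_iw_i$, then the arc joins $e^+$ to $f^-$. At a corner of $D_i$ the arc is \emph{short}: it is a single edge. Elsewhere it is \emph{long}: it has two edges and a new midpoint of valence $2$. The arcs have two properties.
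\begin{enumerate}
\item[(a)] \emph{The endpoints of any arc are distinct and non-adjacent in $L$.} If $e$ and $f$ both lie in $Y$, they are consecutive edges of a straight path. If exactly one lies in $Y$, the endpoints are in different components of $L$. If neither does, they are different noise letters, because $x_0$ and $x_1$ occur only between edges of $Y$.
\item[(b)] \emph{The endpoints of a short arc are at distance at least $3$ in $L$, and lie on no other arc.} Indeed, here $e$ and $f$ are different noise letters, and each is used only once.
\end{enumerate}
It follows that $L'$ is simplicial. Suppose that some $3$-cycle of $L'$ is not contained in $L$. If it passes through the midpoint of a long arc, then it consists of that arc and an edge joining its endpoints. This edge is not in $L$ by~(a), and is not a short arc by~(b), which is absurd. So the cycle contains a short arc. By~(b) its other two edges lie in $L$, contradicting the distance bound in~(b).

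Hence every $3$-cycle of $L'$ lies in the flag complex $L$, and $L'$ is flag. No short arc meets $\link(Y)$, so $\link(Y)$ is full in $L'$. This proves~\eqref{item:npc}.

\smallskip
\textbf{Obtaining hyperbolicity:}
Suppose that $\pi_1Z$ is not hyperbolic. By Theorem~\ref{thm:flat} there is an isometrically embedded Euclidean plane $E\subset\widetilde Z$. Let $U$ be a lift of the interior of some $D_i$. It is an open subset of $\widetilde Z$ homeomorphic to $\mathbb{R}^2$. The set $E\cap U$ is closed in $U$ because $E$ is complete. It is open in $E$, hence open in $U$ by invariance of domain. So if $E$ meets $U$, then $U$ is an open subset of $E$. This is impossible, since the cone angle at the centre of $U$ is $5\pi/2$.

Therefore $E$ lies in a component of the preimage of $W$. This component is a covering space of $W$ and $E$ is simply connected, so $E$ lifts to $\widetilde W$. Lifting preserves the lengths of paths, and the map $\widetilde W\rightarrow\widetilde Z$ does not increase distances, so the lift is again an isometric embedding. By Theorem~\ref{thm:flat}, $\pi_1W=\pi_1Y\ast F$ is not hyperbolic, and hence neither is $\pi_1Y$. This proves~\eqref{item:hyp}.
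\end{proof}

The next lemma is due to Antol\'in--Minasyan~\cite{AM15}; Bregman~\cite{Bregman} gave a geometric proof for special groups. To keep the argument self-contained we prove it here, using the approach of~\cite{AM15} through retractions and their kernels.

\begin{lemma}\label{lem:free}
A finitely generated subgroup $H$ of a right-angled Artin group either is abelian or surjects onto $F$.
\end{lemma}

\begin{proof}
Assume that $H$ does not surject onto $F$, so that every homomorphism from $H$ to a free group has cyclic image. Fix a finite generating set of $H$. Choose an embedding $H\leq A(\Lambda)$, and words representing the generators, with least possible total length over all graphs $\Lambda$. Delete the vertices that do not occur in these words, so that $\Lambda$ is finite.

Then $\phi_v(H)\neq 0$ for every vertex $v$. Indeed, by the HNN splitting, $\ker\phi_v$ is the amalgam of the groups $v^iA(\Lambda-v)v^{-i}$, $i\in\integers$, along their common subgroup generated by the neighbours of $v$. So it is a right-angled Artin group on the elements $v^iuv^{-i}$ with $u\in\Lambda-v$. If it contained $H$, rewriting our words in these generators would remove every letter $v^{\pm1}$ and replace each other letter by a single letter, contradicting minimality.

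To see that $H$ is abelian, it now suffices to prove the following by induction on the number of vertices, the empty graph being trivial: \emph{if $H\leq A(\Lambda)$ does not surject onto $F$ and no $\phi_v$ vanishes on $H$, then $H_0=H\cap\bigcap_v\ker\phi_v$ is trivial.} The hypotheses pass to $\rho_v(H)\leq A(\Lambda-v)$, so by induction
\begin{equation}\label{eq:rho}
\rho_v(H_0)=1\quad\text{for every vertex } v.
\end{equation}
If $\Lambda$ is the join of non-empty graphs $\Lambda_1$ and $\Lambda_2$, then $A(\Lambda)=A(\Lambda_1)\times A(\Lambda_2)$ and $\ker\rho_v\leq A(\Lambda_i)$ for $v\in\Lambda_i$. So~\eqref{eq:rho} gives $H_0=1$.

Otherwise the complement graph of $\Lambda$ is connected. If $u$ and $v$ are distinct and non-adjacent, then killing all other vertices maps $H$ onto a cyclic subgroup of the free group $\langle u,v\rangle$. Both $\phi_u$ and $\phi_v$ are non-zero, hence injective, on this cyclic group, so they have the same kernel in $H$. By connectedness, $H\cap\ker\phi_v=H_0$ for every $v$. Now fix $v$. An element of $H$ conjugate into $A(\Lambda-v)$ is killed by $\phi_v$, so it lies in $H_0$ and is killed by $\rho_v$. It is therefore trivial, as $\rho_v$ is injective on each conjugate of $A(\Lambda-v)$. Thus $H$ acts freely on the Bass--Serre tree of the HNN splitting. So $H$ is free, hence cyclic, and the non-zero map $\phi_v$ is injective on $H$. Again $H_0=1$.
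\end{proof}

\section{Main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that $X$ is a compact special cube complex whose fundamental group $G$ is non-elementary hyperbolic. Every finitely presented group $Q$ fits into an exact sequence
\[1 \rightarrow N \rightarrow \Gamma \rightarrow Q \rightarrow 1\]
in which
\begin{enumerate}
\item\label{main:1} $\Gamma$ is hyperbolic and is the fundamental group of a compact non-positively curved cube complex, hence is cocompactly cubulated,
\item\label{main:2} $N$ is a quotient of $G$, is $2$-generated, and contains a copy of $G$,
\item\label{main:3} $\max\{\cd(G),2\}\geq \cd(\Gamma)\geq \cd(G)$, and $\Gamma$ is torsion-free.
\end{enumerate}
\end{theorem}

Part~\eqref{main:3} is left to Proposition~\ref{prop:cd}.

\begin{proof}
Write $Q=\langle a_1,\ldots,a_s\mid r_1,\ldots,r_t\rangle$ with each $r_\ell$ a non-empty reduced word. Form $Y$ by identifying all the vertices of $X$ to a single vertex and attaching loops $a_1,\ldots,a_s$ there. Then $\link(Y)$ is the disjoint union of the vertex links of $X$ and the isolated points $a_i^\pm$. So $Y$ is non-positively curved and $X\rightarrow Y$ is a local isometry. Moreover $Y$ is homotopy equivalent to the wedge of $X$ with finitely many circles, so $\pi_1Y$ is the free product of $G$ with a finitely generated free group, and is hyperbolic.

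Apply Theorem~\ref{thm:noise} to $Y$ and the following words, of which the first two kinds are straight:
\begin{enumerate}
\item[(i)] $e$, for each edge $e$ of $X$,
\item[(ii)] $r_\ell$, for $1\leq\ell\leq t$,
\item[(iii)] $a_ix_ja_i^{-1}$ and $a_i^{-1}x_ja_i$, for $1\leq i\leq s$ and $j\in\{0,1\}$.
\end{enumerate}
Let $Z$ be the resulting complex. The group $\Gamma=\pi_1Z$ satisfies~\eqref{main:1}.

Let $N$ be the image of $F$ in $\Gamma$. Each listed word $y$ lies in $N$, because $yw=1$ in $\Gamma$ for some $w\in F$. By~(i), $\Gamma$ is generated by $N$ and the $a_i$. By~(iii), each $a_i$ normalises $N$. Hence $N$ is normal. Killing $F$ in the presentation of Theorem~\ref{thm:noise}\eqref{item:pi} makes the relators of kind~(iii) trivial and leaves
\[\Gamma/N=\pi_1Y\big/\nclose{\,\text{edges of }X,\ r_1,\ldots,r_t\,}=Q.\]

The composition $X\rightarrow Y\rightarrow Z$ is a local isometry, so it embeds $G$ in $\Gamma$ by Theorem~\ref{thm:npc}. The image lies in $N$ by~(i). Finally, $G$ is finitely generated and non-abelian, so Theorem~\ref{thm:raag} and Lemma~\ref{lem:free} give a surjection $G\rightarrow F$. Composing it with $F\rightarrow N$ proves~\eqref{main:2}.
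\end{proof}

\begin{remark}
Specialness was used only to find the surjection $G\rightarrow F$, which is unrelated to the inclusion $G\hookrightarrow N$. The theorem therefore holds for any compact non-positively curved $X$ whose fundamental group is hyperbolic and surjects onto $F$. Arenas remarks that the argument of~\cite{Arenas24} allows a different weakening of specialness, to embedded two-sided hyperplanes. We do not address that variant.
\end{remark}

\section{Cohomological dimension}\label{sec:coho}

We use the following facts from~\cite[Chapter~VIII]{Brown82}. One has $\cd(\Gamma)\leq d$ if and only if $H^{d+1}(\Gamma;M)=0$ for every $\integers\Gamma$-module $M$. Passing to a subgroup does not increase $\cd$, the dimension of a free product is the maximum of those of its factors, and groups of finite cohomological dimension are torsion-free.

\begin{proposition}\label{prop:cd}
The group $\Gamma$ of Section~\ref{sec:main} satisfies $\max\{\cd(G),2\}\geq\cd(\Gamma)\geq\cd(G)$ and is torsion-free.
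\end{proposition}

\begin{proof}
The lower bound holds because $G$ embeds in $\Gamma$. Put $d=\max\{\cd(G),2\}$, which is finite since $\cd(G)\leq\dim X$. Regard a $\integers\Gamma$-module $M$ as a local coefficient system on $Z$, and consider the exact sequence
\[H^{d+1}(Z,Y;M)\longrightarrow H^{d+1}(Z;M)\longrightarrow H^{d+1}(Y;M).\]
The left term vanishes because every cube of $Z$ outside $Y$ has dimension at most $2$. The right term vanishes because $Y$ is aspherical and $\pi_1Y$ is the free product of $G$ with a free group. Since $Z$ is aspherical, the middle term is $H^{d+1}(\Gamma;M)$. Hence $\cd(\Gamma)\leq d$, and $\Gamma$ is torsion-free.
\end{proof}

All parts of Theorem~\ref{thm:main} are now established.

\end{document}
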